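# Kostov's theorem on the Deligne–Simpson problem via plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostov determined which tuples of conjugacy classes in $GL_n(\mathbb C)$ with generic eigenvalues contain an irreducible tuple of matrices with product $1$. We give a short proof, valid over every algebraically closed field. The matrices come from a plane curve whose equation is constructed row by row by polynomial division. The proof uses no differential equations, parabolic bundles or root systems. Its deepest tool is the Riemann–Roch theorem for curves.

## 1. Introduction

### 1.1. The theorem

Let $K$ be an algebraically closed field, and let $C_1,\dots,C_k$ be conjugacy classes in $GL_n(K)$ with $\prod_j\det C_j=1$. A tuple of matrices is *irreducible* if it has no common invariant subspace other than $0$ and $K^n$. The *spectrum* of a class is its multiset of $n$ eigenvalues.

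The eigenvalues are *generic* if, for $0<\kappa<n$, one cannot choose $\kappa$ elements from each spectrum so that the product of all chosen elements is $1$.

For $M\in C$ put $r(C)=\min_\sigma\operatorname{rk}(M-\sigma)$. Thus $n-r(C)$ is the largest number of Jordan blocks belonging to one eigenvalue. Put $r_j=r(C_j)$ and $N=\sum_j r_j$, and consider the conditions

$$
(\alpha)\ \ \sum_j\dim C_j\ge 2n^2-2,\qquad
(\beta)\ \ N-r_j\ge n\ \text{ for all }j,\qquad
(\omega)\ \ N\ge 2n.
$$

Suppose that $n>1$, that $(\beta)$ holds and that $(\omega)$ fails. Then $n'=N-n$ is positive and $r_j\le n'<n$. *Kostov's reduction* chooses in each Jordan form an eigenvalue with $n-r_j$ blocks, and shortens its $n-n'$ smallest blocks by one. The result is a tuple of Jordan forms of size $n'$.

Repeat the reduction as long as it is defined. Call the original tuple *admissible* if the final tuple has size $1$ or satisfies $(\omega)$. We shall see in §5 that the choices do not matter.

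**Theorem 1.** *Let $n\ge2$ and let the eigenvalues be generic. There is an irreducible tuple of matrices $M_j\in C_j$ with $M_1\cdots M_k=1$ if and only if*

1. *$(\alpha)$ and $(\beta)$ hold, and*
2. *$(C_1,\dots,C_k)$ is admissible.*

The main work lies in the following statement, where bars denote Zariski closures.

**Theorem 2.** *If $(C_1,\dots,C_k)$ is admissible, then $1\in\overline{C_1}\cdots\overline{C_k}$, whether or not the eigenvalues are generic.*

### 1.2. Earlier proofs

For $K=\mathbb C$, Theorem 1 is due to Kostov. Simpson [Si] had treated the case in which one class has distinct eigenvalues. Let $d$ be the greatest common divisor of the numbers of Jordan blocks of a given class, eigenvalue and size. Kostov proved the case $d=1$ in [Ko1]. The case $d>1$ is the main theorem (Theorem 3) of [Ko2]. Its proof uses Fuchsian systems with an apparent singularity and a long case analysis of nilpotent tuples.

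The definition of genericity in [Ko2] is printed with $1<\kappa<n$. For $n\ge3$ this is equivalent to ours, by taking complements. For $n=2$ and $d>1$ all classes are scalar, and both sides of Theorem 1 are false. The supplementary results of [Ko2] on trivial centralizers for non-generic eigenvalues are not considered here.

The simplest complete proof I know of is Crawley-Boevey's [CB], which expresses the criterion in terms of roots and also gives Theorem 2 over $\mathbb C$. After a reduction by middle convolution, it has three steps:

- construct indecomposable parabolic bundles, using Ringel's theory of tubular algebras;
- equip them with logarithmic connections, using work of Mihai;
- apply the Riemann–Hilbert correspondence.

The problem for arbitrary complex eigenvalues is now solved. Sufficiency is due to Crawley-Boevey and Shaw [CBS], and rests on [CB]. Necessity is due to Crawley-Boevey and Hubery [CBH] and to Shu [Sh]. Hennecart's short proof of necessity [He] also uses the existence theorem of [CB]. Lee and Lee [LL] prove existence in part of the generic range, using spectral curves and non-abelian Hodge theory.

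### 1.3. What is new

The new contribution is a direct proof of existence under $(\omega)$, in Propositions 6 and 7. It replaces all three steps above. It makes no distinction between $d=1$ and $d>1$, and it works in every characteristic.

For three matrices we use the classical construction of a determinantal representation from a line bundle without cohomology (Dixon; see [Be]). Speyer [Sp] applied such representations to Horn's problem. Rains [Ra] identified the three-matrix Deligne–Simpson problem with a problem about sheaves on $\mathbb P^2$ with prescribed restriction to a triangle. He also treats four matrices, and remarks that the translation does not appear to extend further.

We construct the required curve by shrinking its Newton triangle to a point supplied by $(\omega)$. Similar row-by-row divisibility conditions occur for maximally mutable Laurent polynomials [CKPT]. We then pass from three matrices to any number using companion matrices.

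The remaining two steps, middle convolution (§5) and a dimension count (§6), are known. We prove them in full. No result on the Deligne–Simpson problem is assumed.

## 2. Preliminaries

Put $\nu_M(\sigma,i)=\dim\ker(M-\sigma)^i$ for $\sigma\in K$ and $i\ge1$, and write $\nu_C=\nu_M$ for $M\in C$. We use the following standard facts.

**(F1)** An $n\times n$ matrix $M$ lies in $\overline C$ if and only if $\nu_M\ge\nu_C$ (Gerstenhaber–Hesselink; see [Ge], or the statement in [CB, §2]). In particular, $\overline C$ contains the diagonal matrices with the spectrum of $C$. The boundary $\overline C\setminus C$ consists of finitely many classes of smaller dimension, all with that spectrum.

**(F2)** A nonempty fibre of a morphism $X\to Y$ of irreducible varieties has dimension at least $\dim X-\dim Y$.

**(F3)** The local intersection number of an irreducible plane curve with a curve $g=0$ is $\sum_Q\operatorname{ord}_Q g$, summed over the points $Q$ of the normalization above the given point [Fu, Ch. 7].

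For a class $C$, let $C^-$ be the class of the restriction of $M\in C$ to $\operatorname{im}(M-1)$. It is obtained by shortening every block with eigenvalue $1$ by one. For a class $R$ and $q\ge0$, let $R^{+q}$ be obtained by lengthening the $q$ largest blocks with eigenvalue $1$ by one, supplying blocks of length zero as needed. Thus $C=(C^-)^{+q}$ for $q=\nu_C(1,1)$. Classes of size zero are allowed.

The next lemma goes back to Kraft and Procesi [KP].

**Lemma 3.** *Let $a$ denote an $n\times r$ matrix and $b$ an $r\times n$ matrix.*

*(a) If $C$ has size $n$, $C^-$ has size $r$, and $1+ba\in\overline{C^-}$, then $1+ab\in\overline C$.*

*(b) If $R$ has size $r\le n$, every element of $\overline{R^{+(n-r)}}$ has the form $1+ab$ with $1+ba\in\overline R$.*

*Proof.* (a) For $\sigma\ne1$, the map $a$ embeds $\ker(1+ba-\sigma)^i$ in $\ker(1+ab-\sigma)^i$, and $\nu_{C^-}(\sigma,i)=\nu_C(\sigma,i)$. For $\sigma=1$ and $M\in C$ we have
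$$\operatorname{rk}(ab)^i\le\operatorname{rk}(ba)^{i-1}\le\operatorname{rk}(M-1)^i.$$
Now apply (F1).

(b) Consider the matrices $M$ for which there is an $r$-dimensional subspace $W\supset\operatorname{im}(M-1)$ with $M|_W\in\overline R$. They form a closed set, because the Grassmannian is projective. This set contains $R^{+(n-r)}$: to span $W$, omit from a Jordan basis the generator of each lengthened block. Given such a $W$, let $a$ be its inclusion and let $b=M-1$. ∎

**Lemma 4.** *Let $\mu(\sigma)$ be the multiplicity of $\sigma$ in the spectrum of $C$, and let $n-r(C)\le m\le n$.*

*(a) Every $n\times n$ matrix $M$ with $\nu_M(\sigma,i)\ge\min(\mu(\sigma),im)$ for all $\sigma,i$ lies in $\overline C$.*

*(b) List the spectrum with equal entries adjacent, and deal it cyclically, like cards, into $m$ piles. Every direct sum of $m$ matrices whose spectra are these piles lies in $\overline C$.*

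*Proof.* Each eigenvalue of $C$ has at most $m$ blocks, so $\nu_C(\sigma,i)\le\min(\mu(\sigma),im)$. This gives (a). In (b), the multiplicities $n_1,\dots,n_m$ of $\sigma$ in the piles differ by at most one. Hence the direct sum has
$$\nu(\sigma,i)\ge\sum_l\min(n_l,i)=\min(\mu(\sigma),im),$$
and (a) applies. ∎

## 3. Three matrices

In this section the index $j$ is taken modulo $3$. For a nonzero form $f(x_1,x_2,x_3)$ of degree $n$, define $f_j(s,t)$ by substituting
$$(x_j,x_{j+1},x_{j+2})=(s,1,-t).$$
Put
$$w_j(\sigma,i)=\operatorname{ord}_{t=\sigma}f_j\bigl(c(t-\sigma)^i,t\bigr)\qquad\text{for general }c\in K.$$

**Lemma 5.** *If $x_1^n,x_2^n,x_3^n$ all occur in $f$, there are $M_1,M_2,M_3\in GL_n(K)$ with $M_1M_2M_3=1$ and $\nu_{M_j}=w_j$.*

*Proof.* The hypothesis passes to factors of $f$. Moreover, $w_j$ is additive in products of forms, and $\nu$ is additive in direct sums. So we may assume that $f$ is irreducible.

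Let $\Gamma$ be the normalization of the curve $f=0$, and let $D_j$ be the divisor of $x_j$ on $\Gamma$. These divisors have degree $n$. They are pairwise disjoint, because the curve misses the three coordinate points.

There is a line bundle $\mathcal L$ on $\Gamma$ with $h^0=h^1=0$. Indeed, start from one with $h^1=0$. As long as $h^0>0$, subtract a point at which some section does not vanish. This lowers $h^0$ by one and, by Riemann–Roch, keeps $h^1=0$.

Put $V=H^0(\Gamma,\mathcal L(1))$, where the twist is pulled back from $\mathbb P^2$. The exact sequence
$$0\to\mathcal L\xrightarrow{\,x_j\,}\mathcal L(1)\to\mathcal L(1)|_{D_j}\to0$$
identifies $V$ with the $n$-dimensional space of sections over $D_j$. Let $M_j$ be multiplication by $-x_{j+2}/x_{j+1}$ on that space.

Given $v_3\in V$, put $v_2=M_1v_3$. Then $x_2v_2+x_3v_3$ vanishes on $D_1$, so
$$x_1v_1+x_2v_2+x_3v_3=0$$
for some $v_1\in V$. Restricting this relation to $D_2$ and $D_3$ gives $v_3=M_2v_1$ and $v_1=M_3v_2$. Thus $M_2M_3M_1=1$, and so $M_1M_2M_3=1$.

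Finally, put $s=x_j/x_{j+1}$ and $t=-x_{j+2}/x_{j+1}$. The operator $M_j$ is conjugate to multiplication by $t$ on $\bigoplus_{Q\in D_j}\mathcal O_{\Gamma,Q}/(s)$. Summing over the points $Q$ above $(s,t)=(0,\sigma)$, we get, for general $c$,
$$
\nu_{M_j}(\sigma,i)=\sum_Q\min\bigl(\operatorname{ord}_Qs,\ \operatorname{ord}_Q(t-\sigma)^i\bigr)
=\sum_Q\operatorname{ord}_Q\bigl(s-c(t-\sigma)^i\bigr).
$$
By (F3), this is the intersection number at $(0,\sigma)$ of $f_j=0$ with the smooth curve $s=c(t-\sigma)^i$. That number is $w_j(\sigma,i)$. ∎

The next proposition is the heart of the paper. We identify a multiset with its multiplicity function.

**Proposition 6.** *Let $\mu_1,\mu_2,\mu_3$ be multisets of $n$ elements of $K^*$, such that the product of all $3n$ elements is $1$. Let $m_1,m_2,m_3$ be positive integers with sum $n$. Then there are $M_j\in GL_n(K)$ with $M_1M_2M_3=1$ and*
$$\nu_{M_j}(\sigma,i)\ge\min(\mu_j(\sigma),im_j)\qquad\text{for all }j,\sigma,i.\tag{1}$$
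*In particular, $M_j$ has spectrum $\mu_j$.*

*Proof.* Call $\theta\in[0,1)$ *integral* if all the numbers $\theta m_j$ and $\theta\mu_j(\sigma)$ are integers. For such $\theta$ put
$$p(\theta)=\prod_{j,\sigma}\sigma^{(1-\theta)\mu_j(\sigma)}.$$
By hypothesis $p(0)=1$. Suppose that $p(\theta)=1$ for an integral $\theta>0$. By induction on $n$, the proposition holds for the data $(\theta\mu_j,\theta m_j)$ and $((1-\theta)\mu_j,(1-\theta)m_j)$, and we take the direct sum. So we may assume that
$$p(\theta)\ne1\quad\text{for every integral }\theta>0.\tag{2}$$

**The conditions on the curve.** Write $f=\sum_e c_ex_1^{e_1}x_2^{e_2}x_3^{e_3}$. The coefficient of $s^h$ in $f_j$ is
$$f_{j,h}(t)=\sum_{e:\ e_j=h}c_e(-t)^{e_{j+2}},$$
which involves one row of the triangular array $(c_e)$. We shall find $f$, containing $x_1^n,x_2^n,x_3^n$, such that
$$g_{j,\theta}(t):=\prod_\sigma(\sigma-t)^{\lfloor(1-\theta)\mu_j(\sigma)\rfloor}\quad\text{divides}\quad f_{j,\theta m_j}(t)\tag{3}$$
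whenever $0\le\theta<1$ and $\theta m_j$ is an integer.

This suffices. Substitute $s=c(t-\sigma)^i$ in $s^hf_{j,h}(t)$. If $h\ge m_j$, the order at $\sigma$ is at least $im_j$. If $h=\theta m_j<m_j$, the order is at least
$$\bigl\lfloor\theta\, im_j+(1-\theta)\mu_j(\sigma)\bigr\rfloor\ge\min(\mu_j(\sigma),im_j).$$
So Lemma 5 gives (1).

**The construction.** Consider the triangles
$$T_\theta=\{e\in\mathbb R^3:\ e_1+e_2+e_3=n,\ \ e_j\ge\theta m_j\text{ for all }j\}.$$
As $\theta$ increases from $0$ to $1$, they shrink from the Newton triangle to the point $(m_1,m_2,m_3)$.

Start with $f=0$, and run through the finitely many $\theta$ occurring in (3) in increasing order. At stage $\theta$, change only coefficients on the boundary of $T_\theta$. This preserves the earlier conditions, whose rows do not meet $T_\theta$.

Fix $\theta$ and put $\ell=(1-\theta)n$. Along the side $e_j=\theta m_j$ of $T_\theta$, the coordinate $e_{j+2}$ runs through an interval of length $\ell$. On the other hand, $\deg g_{j,\theta}\le\lfloor\ell\rfloor$. Since $t$ is invertible modulo $g_{j,\theta}$, condition (3) can be met by changing any $\deg g_{j,\theta}$ consecutive coefficients of its row. There are three cases.

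*At most two of the $\theta m_j$ are integers.* A side that carries a condition contains at least $\lfloor\ell\rfloor$ consecutive lattice points, even after one endpoint is removed. So the conditions on two sides can be met independently, without changing their common vertex.

*All $\theta m_j$ are integers, but $\theta$ is not integral.* Now $\ell$ is an integer, and some $g_{j,\theta}$ has degree less than $\ell$. Treat the other two sides as before. Then treat side $j$, using only its $\ell-1$ interior lattice points.

*$\theta$ is integral.* Each $g_{j,\theta}$ has degree $\ell$. So (3) is a system of $3\ell$ linear equations in the $3\ell$ coefficients on the boundary of $T_\theta$. Let $u_j$ be the coefficient at the vertex where $e_j$ is largest. The associated homogeneous system says that, for each $j$, the polynomial
$$u_{j+1}+\dots+u_{j+2}(-t)^\ell$$
read along side $j$ equals $u_{j+2}\,g_{j,\theta}(t)$. Its solutions therefore correspond to those of
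$$u_{j+1}=g_{j,\theta}(0)\,u_{j+2}\qquad(j=1,2,3).$$
A nonzero solution exists exactly when $\prod_jg_{j,\theta}(0)=p(\theta)$ equals $1$, and then all three $u_j$ are nonzero.

At $\theta=0$ our system is homogeneous, and we take a nonzero solution. This makes $x_1^n,x_2^n,x_3^n$ occur in $f$. At an integral $\theta>0$ the square system is nonsingular by (2), so it can be solved. ∎

## 4. Any number of matrices

**Proposition 7.** *If $\prod_j\det C_j=1$ and $(\omega)$ holds, then $1\in\overline{C_1}\cdots\overline{C_k}$.*

*Proof.* Since $r_j<n$, we have $n\ge2$ and $k\ge3$. If $k=3$, condition $(\omega)$ says that $\sum_j(n-r_j)\le n$. Choose integers $m_j\ge n-r_j$ with sum $n$, and apply Proposition 6 and Lemma 4(a).

Let $k\ge4$ and use induction on $k$. The product of conjugation-invariant sets does not depend on their order, so assume $r_1\ge\dots\ge r_k$.

We use an observation familiar from Levelt's description of hypergeometric groups. Two invertible companion matrices $X,P$ of the same size differ in at most one column. Hence, for some column $a$ and row $b$,
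$$X^{-1}P=1+ab,\qquad 1+ba=\det P/\det X.\tag{4}$$

**Case A: $r_k<n/2$.** We merge the last two classes. (Kostov [Ko2] uses a different merging for nilpotent classes.) Put $r=r_k$. Multiplying $C_k$ and $C_{k-1}$ by inverse scalars, we may assume that $C_k^-$ has size $r$. Let its spectrum be $y_1,\dots,y_r$.

Put $m=\max(n-r_{k-1},r)$, so that $r\le m\le n-r$. Deal the spectrum of $C_{k-1}$ into $m$ piles, and let $X_1,\dots,X_m$ be the companion matrices with these spectra. The first $r$ of them have size at least $2$. We can therefore choose companion matrices $P_1,\dots,P_r$ of the same sizes, with $\det P_l=y_l\det X_l$, such that $P=P_1\oplus\dots\oplus P_r$ has distinct eigenvalues, none in the spectrum of $C_{k-1}$.

By (4), the $n\times n$ matrix
$$Y=X_1^{-1}P_1\oplus\dots\oplus X_r^{-1}P_r\oplus1$$
has the form $1+ab$ with $1+ba=\operatorname{diag}(y_1,\dots,y_r)$. So $Y\in\overline{C_k}$ by Lemma 3(a).

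Let $X'=X_{r+1}\oplus\dots\oplus X_m$, and let $C$ be the class of $P\oplus X'$. By (F1), every element of $\overline C$ is conjugate to a matrix
$$P\oplus Z=(X_1\oplus\dots\oplus X_r\oplus Z)\,Y\qquad\text{with }\nu_Z\ge\nu_{X'}.$$
The first factor lies in $\overline{C_{k-1}}$ by Lemma 4(b) and (F1). Thus $\overline C\subset\overline{C_{k-1}}\,\overline{C_k}$.

It remains to check $(\omega)$ for $C_1,\dots,C_{k-2},C$. Each eigenvalue of $C$ has at most $\max(m-r,1)$ blocks, so
$$r(C)\ge\min(r_{k-1}+r_k,\ n-1).$$
If $r_{k-1}+r_k\le n-1$, we are done. Otherwise $r_{k-1}>n/2$, so $r_1+r_2\ge n+1$ and $r_1+r_2+r(C)\ge2n$.

**Case B: all $r_j\ge n/2$.** We first prove the following.

> An invertible matrix $D$ of size $2$ or $3$ with distinct eigenvalues is a product of any number $\ge2$ of matrices with prescribed spectra, provided that the determinants agree.

Consider two factors. In size $3$, apply Proposition 6 with all $m_j=1$ and with $\mu_3$ the spectrum of $D^{-1}$. In size $2$, rescale the two spectra by inverse scalars so that the second contains $1$. Then use (4), where $X$ has the first spectrum and $P$ has that of $D$. More factors follow by induction, choosing the intermediate products to have distinct eigenvalues.

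Now deal every spectrum into $m=\lfloor n/2\rfloor$ piles. All piles have two elements, except that the first has three when $n$ is odd. Let $\gamma_l$ be the product of the entries in the $l$-th piles of $C_1,C_2$. Let $\delta_l^{-1}$ be the corresponding product for $C_3,\dots,C_k$. Since $\prod\gamma_l=\prod\delta_l$, we can solve
$$y_lz_l=\gamma_l,\qquad z_ly_{l+1}=\delta_l\qquad(l\in\mathbb Z/m).$$
Replace each $(y_l,z_l)$ by $(cy_l,c^{-1}z_l)$ for one general $c$. Then $1,y_l,z_{l'}$ are distinct for all $l,l'$. Put
$$D=\bigoplus_l\operatorname{diag}(y_l,z_l),\qquad D'=\bigoplus_l\operatorname{diag}(z_l,y_{l+1}),$$
adding an entry $1$ to the first block of each when $n$ is odd.

The statement above, applied block by block, and Lemma 4(b) give $D\in\overline{C_1}\,\overline{C_2}$ and $D'^{-1}\in\overline{C_3}\cdots\overline{C_k}$. Since $D$ and $D'$ are conjugate, the proposition follows. ∎

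## 5. The reduction step

### 5.1. Middle convolution

We use Katz's middle convolution [Ka], in an algebraic form derived from [DR] and [CBS]. The description by triangular matrices is in the spirit of Boalch's use of the Killing–Coxeter identity [Bo].

Fix a space $W=W_1\oplus\dots\oplus W_k$. A *datum* consists of a space $V$ and maps $a_j:W_j\to V$ and $b_j:V\to W_j$. Put $M_j=1+a_jb_j$. Call the datum *irreducible* if the tuple $(M_j)$ is irreducible, all $a_j$ are injective and all $b_j$ are surjective.

Assemble the maps into $a:W\to V$ and $b:V\to W$. The block matrix $ba=(b_ia_j)$ can be written uniquely as
$$ba=L-U,$$
where $L$ is block lower triangular and $U$ is block upper triangular with identity diagonal blocks. The diagonal blocks of $L$ are $1+b_ja_j$. Expanding $U^{-1}=\sum_{i\ge0}(1-U)^i$ gives
$$M_1\cdots M_k=1+aU^{-1}b.\tag{5}$$
Indeed, both sides equal $1$ plus the sum of the products $a_{j_1}b_{j_1}\cdots a_{j_h}b_{j_h}$ over $h\ge1$ and $j_1<\dots<j_h$.

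**Lemma 8.** *Suppose that $M_1\cdots M_k=\lambda$ is a scalar other than $0$ and $1$. Then there is a datum $(V',a',b')$ with*
$$\dim V'=\dim W-\dim V,\qquad M_1'\cdots M_k'=\lambda^{-1},\qquad 1+b_j'a_j'=\lambda^{-1}(1+b_ja_j).$$
*If the first datum is irreducible and $\dim W\ge2$, then so is the second.*

*Proof.* By (5), $aU^{-1}b=\lambda-1$, so $a$ is surjective. Put
$$V'=\ker a,\qquad a'=1-\frac{U^{-1}ba}{\lambda-1},\qquad b'=(\lambda^{-1}-1)\,U|_{V'}.$$
Then $a'$ is a projection of $W$ onto $V'$, and $b'$ is injective. Direct substitution gives
$$b'a'=\lambda^{-1}L-U,\qquad a'U^{-1}b'=\lambda^{-1}-1.$$
Together with (5), this proves the three formulas.

Call a subspace $S=\bigoplus S_j$, with $S_j\subset W_j$, *stable* if $baS\subset S$. This holds exactly when each block of $ba$ preserves $S$, that is, when $L$ and $U$ both preserve $S$. So the two data have the same stable subspaces.

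Suppose that the first datum is irreducible, and let $S\ne0$ be stable. Then $aS=\sum a_jS_j$ is nonzero, and it is invariant because $a_jb_j(aS)\subset a_jS_j$. So $aS=V$, and $S_j\supset b_jV=W_j$. Thus $0$ and $W$ are the only stable subspaces.

A line in $\ker a_j'$ would be stable, so each $a_j'$ is injective. In particular $V'\ne0$. Let $T\subset V'$ be a nonzero invariant subspace. Then $S=\bigoplus b_j'T$ is nonzero, and it is stable because $a'S\subset T$. Hence $S=W$. It follows that every $b_j'$ is surjective and that $T\supset a'W=V'$. ∎

### 5.2. Comparison with Kostov's reduction

Let $\pi(C)$ be the partition of $n$ whose parts are the numbers of blocks of $C$ with eigenvalue $\sigma$ and length at least $i$, for all $\sigma$ and $i\ge1$. Zero parts are ignored. Its largest part is $n-r(C)$, and it does not change when $C$ is multiplied by a scalar. Also
$$\pi(R^{+q})=\pi(R)\cup\{q\},$$
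because lengthening the first $q$ rows of a Young diagram inserts a column of length $q$.

*Normalize* each $C_j$ by a scalar so that the eigenvalue chosen for the reduction is $1$. Then $C_j^-$ has size $r_j$, and the equation to be solved becomes
$$M_1\cdots M_k=\lambda,\qquad\text{for a scalar }\lambda\text{ with }\lambda^n=\prod_j\det C_j.$$

When Kostov's reduction is defined, it replaces $C_j$ by $(C_j^-)^{+(n'-r_j)}$. It therefore replaces one largest part $n-r_j$ of $\pi(C_j)$ by $n'-r_j$. So admissibility depends only on the partitions $\pi(C_j)$, and not on any choices. The classes
$$C_j'=(\lambda^{-1}C_j^-)^{+(n'-r_j)}\tag{6}$$
have the same partitions as Kostov's reduced forms. Consequently **$(C_j)$ is admissible if and only if $(C_j')$ is.** Note also that $\prod_j\det C_j'=\lambda^{n-N}=(\lambda^{-1})^{n'}$.

### 5.3. Proof of Theorem 2

Use induction on $n$. The case $n=1$ is trivial, and under $(\omega)$ we apply Proposition 7. Otherwise the reduction is defined. Normalize, and form the classes (6).

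The induction hypothesis for $(\lambda C_1',C_2',\dots,C_k')$ gives matrices $M_j'\in\overline{C_j'}$ with product $\lambda^{-1}$. By Lemma 3(b), they come from a datum with $\dim W_j=r_j$ and $1+b_j'a_j'\in\lambda^{-1}\overline{C_j^-}$.

If $\lambda\ne1$, apply Lemma 8 to this datum, with $\lambda^{-1}$ in place of $\lambda$. If $\lambda=1$, enlarge $K^{n'}$ to $K^n$ and extend the maps $b_j'$ by zero. In both cases we obtain a datum on a space of dimension $N-n'=n$, with product $\lambda$ and $1+b_ja_j\in\overline{C_j^-}$. By Lemma 3(a), $M_j\in\overline{C_j}$. ∎

## 6. Proof of Theorem 1

The following tangent space computation is standard; compare Kostov's "basic technical tool" [Ko2] and Letellier [Le].

**Lemma 9.** *At an irreducible tuple, the variety of solutions of $M_1\cdots M_k=1$ in $C_1\times\dots\times C_k$ has dimension at most $\sum_j\dim C_j-(n^2-1)$.*

*Proof.* Put $\Pi_j=M_1\cdots M_j$, so that $\Pi_0=\Pi_k=1$. The differential of the product map sends the tangent vector $([A_j,M_j])_j$ to
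$$\sum_j\bigl(\Pi_{j-1}A_j\Pi_{j-1}^{-1}-\Pi_jA_j\Pi_j^{-1}\bigr).$$
If $Z$ is orthogonal to all these matrices under the trace form, then $\Pi_{j-1}^{-1}Z\Pi_{j-1}=\Pi_j^{-1}Z\Pi_j$ for all $j$. So $Z$ commutes with every $\Pi_j$, hence with every $M_j$, and is scalar by Schur's lemma. The differential thus has rank at least $n^2-1$. Conjugacy classes are smooth, so the bound follows. ∎

**Sufficiency.** By Theorem 2, the fibre over $1$ of the product map
$$\overline{C_1}\times\dots\times\overline{C_k}\to SL_n(K)$$
is nonempty. By (F2), it has dimension at least $\sum_j\dim C_j-(n^2-1)$.

Every tuple in this fibre is irreducible, since taking determinants on a proper nonzero invariant subspace would contradict genericity. The complement of $\prod C_j$ in $\prod\overline{C_j}$ is a finite union of products of classes, each of smaller dimension than $\prod C_j$. By Lemma 9, each of these meets the fibre in dimension less than $\sum_j\dim C_j-(n^2-1)$. So the fibre meets $\prod C_j$.

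**Necessity.** Let $(M_j)$ be an irreducible solution. Genericity is not needed here. The orbit of the tuple under simultaneous conjugation has dimension $n^2-1$, so Lemma 9 gives $(\alpha)$.

For $n\ge2$, admissibility implies $(\beta)$: either the reduction is defined, or $(\omega)$ holds and $N-r_j>n$. So it remains to prove admissibility, which we do by induction on $n$. There is nothing to prove if $n=1$ or $N\ge2n$.

Otherwise, normalize as in §5.2. Put $W_j=\operatorname{im}(M_j-1)$, let $a_j$ be its inclusion in $V=K^n$, and let $b_j=M_j-1$. This datum is irreducible. The subspaces $\operatorname{im}a$ and $\ker b$ are invariant, and the $M_j$ are not all $1$. Hence $a$ is surjective and $b$ is injective. In particular $\dim W=N\ge n\ge2$.

If $\lambda=1$, then by (5) the map $U^{-1}b$ embeds $V$ in $\ker a$. This gives $N\ge2n$ (Scott's inequality [Sc]), contrary to assumption.

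So $\lambda\ne1$, and Lemma 8 gives an irreducible datum on a space of dimension $n'=N-n<n$. Since $a_j'$ is injective, $r_j\le n'$. Thus $(\beta)$ holds and the reduction is defined. Since $b_j'$ is surjective, $a_j'$ identifies $W_j$ with $\operatorname{im}(M_j'-1)$, and $M_j'$ acts there as $1+b_j'a_j'\in\lambda^{-1}C_j^-$. Therefore $M_j'$ lies in the class $C_j'$ of (6).

Now $(\lambda M_1',M_2',\dots,M_k')$ is an irreducible tuple with product $1$. By induction $(C_j')$ is admissible, and hence so is $(C_j)$. ∎
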